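\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{defi}{Definition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\dqp}{\mathbf{dqp}}
\newcommand{\sqp}{\mathbf{sqp}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\tD}{\tilde{\Delta}}
\newcommand{\td}{\tilde{\delta}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{Reduced pictures and integral self-duality for quasi-posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The picture pairing on double quasi-posets is non-degenerate only in characteristic zero. We show that counting pictures up to local symmetries gives a unimodular Hopf pairing, for each of the two coproducts. Double quasi-posets are therefore self-dual over every commutative ring, and so are many of their subfamilies, including special double quasi-posets. We also identify the obstruction to extending to the integers Foissy's theorem that free and cofree Hopf algebras are self-dual, and we show by an example that it does occur.
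\end{abstract}

\maketitle

\section*{Introduction}

Malvenuto and Reutenauer \cite{MR} observed that Zelevinsky's pictures \cite{Zel} define a Hopf pairing on double posets. Foissy, Malvenuto and Patras \cite{FMP} carried this construction over to double quasi-posets, that is, to finite sets with two preorders. These span an algebra with two Hopf structures, given by coproducts $\Delta$ and $\Delta_<$. The self-duality theorem of \cite[Section 5]{FMP} says that, for $\Delta$, the picture pairing is non-degenerate on the span of any family closed under products, under restrictions and under the exchange $\iota$ of the two preorders.

This theorem has three limitations. First, although it is stated over any field, it needs characteristic zero: the determinant of the pairing is a product of orders of automorphism groups, and every prime occurs. For double posets this caveat appears in \cite{F13}, and Grinberg \cite{Gri} has pointed out that the pairing does not identify the integral Hopf algebra with its dual. Second, the pairing attached to $\Delta_<$ in \cite{FMP} is degenerate. Third, stability under $\iota$ excludes special double quasi-posets, the family that contains the tableaux.

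Over a field, much of this can be repaired abstractly. Foissy \cite{F12} proved that, in characteristic different from $2$, a free and cofree Hopf algebra is self-dual and is determined by its Hilbert series. He also proved that the Hopf algebra of double posets is free and cofree \cite{F13}, using the $2$-associative bialgebras of Loday and Ronco \cite{LR}. The resulting pairing is not combinatorial, and the argument does not apply over $\Z$.

We prove self-duality over $\Z$, and hence over every commutative ring. A picture splits canonically into blocks, and we identify two pictures if they differ by automorphisms of the blocks. Counting the classes gives a symmetric Hopf pairing, which is unimodular on every family considered in \cite{FMP}, for both coproducts (Theorem \ref{main}). A symmetric unimodular Hopf pairing also exists when stability under $\iota$ is weakened to stability under an ordinal sum, which covers special double quasi-posets (Theorem \ref{sums}).

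One would like to explain these facts by an integral version of Foissy's theorem. That version is false: we construct a free and cofree Hopf algebra over $\Z$ which is not self-dual (Theorem \ref{counter}). The obstruction consists of one determinant in each degree (Proposition \ref{obstruction}). It vanishes over all fields and discrete valuation rings, and over $\Z$ for wide classes of families of double quasi-posets. In these cases self-duality is equivalent to cofreeness, with no symmetry assumption on the family (Theorem \ref{iff}). We do not know whether this equivalence holds over $\Z$ for every family closed under products and restrictions.

Section \ref{s1} recalls the Hopf algebras and their factorization properties. Sections \ref{s2} and \ref{s3} introduce reduced pictures and their pairing. Section \ref{s4} treats ordinal sums. Section \ref{s5} describes the obstruction, Section \ref{s6} gives the counterexample, and Section \ref{s7} returns to families of double quasi-posets.

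\medskip
\textbf{Notations.} The ground ring is $\Z$ unless another is specified. A Hopf algebra $H$ is always graded and connected, with components $H_n$ free of finite rank $h_n$. Morphisms and pairings are homogeneous. We write $H^+$ for the augmentation ideal, $\tD(x)=\Delta(x)-x\otimes1-1\otimes x$ for the reduced coproduct, $\Prim_n$ for its kernel on $H_n$, and $H^*$ for the graded dual. A Hopf pairing on $H$ is \emph{perfect} if it induces an isomorphism $H\to H^*$, and $H$ is \emph{self-dual} if it has such a pairing, symmetric or not. We call $H$ \emph{free} if it is the tensor algebra of a graded free module, and \emph{cofree} if $H^*$ is free, that is, if $H$ is a tensor coalgebra.

\section{Families and factorizations}\label{s1}

A double quasi-poset $P$ is a finite set $V(P)$ with two preorders $\leq_1$ and $\leq_2$. We write $\dqp$ for the set of isomorphism classes, $1$ for the empty one, $\bullet$ for the singleton and $P_{|I}$ for the restriction to $I\subseteq V(P)$. For $i\neq j$ and $a\in\{1,2\}$, the \emph{type} $t^P_a(i,j)$ is
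\[
0\ \text{ if $i,j$ are incomparable for $\leq_a$},\qquad
+\ \text{ if } i<_aj,\qquad -\ \text{ if } j<_ai,
\]
and it is $\sim$ if $i\leq_aj\leq_ai$.

We use four associative products. Each is the disjoint union of $P$ and $Q$, with a fixed value of $(t_1,t_2)$ on $V(P)\times V(Q)$. The value $(0,+)$ gives the product $m(P\otimes Q)=PQ$ of \cite{FMP}. The values $(+,0)$, $(+,+)$ and $(+,-)$ give the three \emph{ordinal sums}. The first of these is denoted by $P\nearrow Q$, and $\iota(PQ)=\iota(P)\nearrow\iota(Q)$.

Throughout, $\delta$ stands for one of the coproducts $\Delta$ and $\Delta_<$. To treat them together, we attach to $\delta$ a partial order $\preceq$ on types:
\begin{itemize}
\item for $\Delta$, the type $0$ is the least one, and $+,-,\sim$ are pairwise incomparable;
\item for $\Delta_<$, we have $0\prec{\sim}\prec+$ and ${\sim}\prec-$, and $+,-$ are incomparable.
\end{itemize}
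Both orders are invariant under the exchange of $+$ and $-$. Call $O\subseteq V(P)$ \emph{$\delta$-open} if $t_1(i,j)\preceq+$ for all $i\notin O$ and $j\in O$. These are the open sets of \cite{FMP} for $\Delta$ and the preopen sets for $\Delta_<$, and
\[
\delta(P)=\sum_{O\ \delta\text{-open}}P_{|V(P)\setminus O}\otimes P_{|O}.
\]

\begin{defi}
A family $\X\subseteq\dqp$ is \emph{admissible} if it contains $1$ and is closed under $m$ and under restrictions. We write $\X(n)$ for its elements of size $n$, and $\h_\X$ for the free $\Z$-module on $\X$.
\end{defi}

By \cite[Sections 3 and 5]{FMP}, $(\h_\X,m,\delta)$ is then a Hopf algebra.

A \emph{cut} of $P$ for one of the four products is a subset $I$ such that $(t_1,t_2)$ takes the value defining that product on $I\times(V(P)\setminus I)$. It is \emph{proper} if $I\neq\emptyset,V(P)$. A nonempty $P$ with no proper cut for a product is \emph{indecomposable} for it; when no product is named, we mean $m$. For double posets, the next lemma is essentially in \cite[Section 1]{F13}.

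\begin{lemma}\label{cuts}
\begin{enumerate}
\item For each of the four products, the cuts of $P$ form a chain. Hence $P$ factors uniquely into indecomposables, and automorphisms of $P$ fix every cut.
\item No $P$ has both a proper cut for $m$ and a proper cut for an ordinal sum.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I,J$ be cuts with $i\in I\setminus J$ and $j\in J\setminus I$. Then $(i,j)$ and $(j,i)$ have the same types, which is impossible as one of these types is $+$. So the cuts form a chain, and the factors are the differences of consecutive cuts. An automorphism sends a cut to a cut of the same size, and therefore fixes it. Finally, a proper cut for $m$ makes the comparability graph of $\leq_1$ disconnected, and a proper cut for an ordinal sum makes it connected.
\end{proof}

In particular $\h_\X$ is free for every admissible $\X$.

\section{Pictures and blocks}\label{s2}

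\begin{defi}
A \emph{$\delta$-picture} from $P$ to $Q$ is a bijection $f:V(P)\to V(Q)$ such that, for all $i\neq j$,
\[
t_1^P(i,j)\preceq t_2^Q(f(i),f(j)),\qquad t_1^Q(f(i),f(j))\preceq t_2^P(i,j).
\]
The set of $\delta$-pictures is denoted by $\Pic(P,Q)$.
\end{defi}

The $\Delta$-pictures are the standard pictures of \cite{FMP}. The $\Delta_<$-pictures are those prepictures $f$ of \cite{FMP} for which $f$ and $f^{-1}$ send elements equivalent for $\leq_1$ to elements comparable for $\leq_2$. The next two lemmas adapt arguments of \cite{F13,FMP} so as to cover both cases.

\begin{lemma}\label{split}
Let $f:V(PQ)\to V(T)$ be a bijection and put $O=f(V(Q))$. Then $f\in\Pic(PQ,T)$ if and only if $O$ is $\delta$-open and the restrictions of $f$ belong to $\Pic(P,T_{|V(T)\setminus O})$ and $\Pic(Q,T_{|O})$.
\end{lemma}

\begin{proof}
The pairs $(i,j)$ and $(j,i)$ give equivalent conditions. For $i\in V(P)$ and $j\in V(Q)$, the first condition is empty and the second reads $t_1^T(f(i),f(j))\preceq+$. Together these say that $O$ is $\delta$-open. The remaining conditions concern the two restrictions.
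\end{proof}

Choose a strictly increasing integer function $\rho$ on types with $\rho(+)=\rho(-)$, and put
\[
w(P)=\sum_{i\neq j}\bigl(\rho(t_2^P(i,j))-\rho(t_1^P(i,j))\bigr).
\]

\begin{lemma}\label{triangle}
If $\Pic(P,\iota Q)\neq\emptyset$, then $P=Q$ in $\dqp$ or $w(P)>w(Q)$. Moreover, $\Pic(P,\iota P)=\Aut(P)$.
\end{lemma}

\begin{proof}
A bijection $f$ lies in $\Pic(P,\iota Q)$ if and only if
\[
t_1^P(i,j)\preceq t_1^Q(f(i),f(j)),\qquad t_2^Q(f(i),f(j))\preceq t_2^P(i,j)
\]
for all $i\neq j$. This holds for isomorphisms. It implies $w(P)\geq w(Q)$, with equality only if $f$ preserves all types.
\end{proof}

We now divide out the automorphisms in a way that respects Lemma \ref{split}. Call $P$ \emph{irreducible} if it is indecomposable for both $m$ and $\nearrow$. This property is invariant under $\iota$.

\begin{defi}
Let $f\in\Pic(P,Q)$. A \emph{block} of $f$ is a maximal subset $B\subseteq V(P)$ such that $P_{|B}$ and $Q_{|f(B)}$ are both irreducible.

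Two elements $f,g$ of $\Pic(P,Q)$ are \emph{equivalent} if they have the same blocks and, for each block $B$, we have $f(B)=g(B)$ and
\[
g_{|B}\in\Aut(Q_{|f(B)})\circ f_{|B}\circ\Aut(P_{|B}).
\]
The equivalence classes are the \emph{reduced pictures} from $P$ to $Q$. Their number is denoted by $(P\mid Q)$.
\end{defi}

\textbf{Remark.} The blocks partition $V(P)$. Indeed, singletons are irreducible. Moreover, if $P_{|B}$ and $P_{|B'}$ are irreducible and $B\cap B'\neq\emptyset$, then $P_{|B\cup B'}$ is irreducible, because a cut of it contains all or none of $B$, and all or none of $B'$.

\section{A unimodular pairing}\label{s3}

\begin{theo}\label{main}
For $\delta=\Delta$ and for $\delta=\Delta_<$, the form $(-\mid-)$ is a symmetric Hopf pairing on $(\h_\dqp,m,\delta)$. If $\X$ is admissible and stable under $\iota$, then the matrix
\[
\bigl((P\mid\iota Q)\bigr)_{P,Q\in\X(n)}
\]
is unitriangular when $\X(n)$ is listed by increasing $w$. Consequently the pairing is perfect on $\h_\X\otimes R$ for every commutative ring $R$.
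\end{theo}

\begin{proof}
The map $f\mapsto f^{-1}$ sends $\delta$-pictures to $\delta$-pictures and blocks to blocks, and it preserves equivalence. So the form is symmetric. Also $(P\mid1)$ is the counit of $P$.

Let $f\in\Pic(PQ,T)$. If $B$ meets both $V(P)$ and $V(Q)$, then $(PQ)_{|B}$ is not irreducible. The blocks of $f$ are therefore exactly the blocks of its two restrictions. Thus $f$ and $g$ are equivalent if and only if $f(V(Q))=g(V(Q))$ and their restrictions are equivalent. By Lemma \ref{split},
\[
(PQ\mid T)=\sum_{O\ \delta\text{-open}}(P\mid T_{|V(T)\setminus O})\,(Q\mid T_{|O})=(P\otimes Q\mid\delta(T)).
\]
With the symmetry, this shows that the form is a Hopf pairing.

The matrix is triangular by Lemma \ref{triangle}. It remains to show that every $f\in\Aut(P)=\Pic(P,\iota P)$ is equivalent to the identity. Since $(\iota P)_{|f(B)}$ is isomorphic to $\iota(P_{|B})$, the blocks of $f$ are the maximal subsets $B$ with $P_{|B}$ irreducible. They do not depend on $f$.

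We claim that $f(B)=B$ for each of them, and we argue by induction on the size of $P$. This is clear if $P$ is empty or irreducible. Otherwise $P$ has a proper cut $I$ for $m$ or for $\nearrow$, and $f(I)=I$ by Lemma \ref{cuts}. Each $B$ lies in $I$ or in its complement, and is a maximal irreducible subset there. The induction hypothesis proves the claim. Hence $f_{|B}\in\Aut(P_{|B})$ for all $B$, and $(P\mid\iota P)=1$.

As $\iota$ permutes $\X(n)$, the Gram matrix of the pairing has determinant $\pm1$.
\end{proof}

\textbf{Example.} Let $D_n$ have $n$ elements and two trivial preorders. All $n!$ pictures from $D_n$ to itself have a single block, so $(D_n\mid D_n)=1$. The $n!$ pictures from $D_n$ to $\bullet^n$ have singleton blocks, so $(D_n\mid\bullet^n)=n!$, as the Hopf property requires. One cannot simply count orbits of $\Aut(P)\times\Aut(Q)$.

\medskip
\textbf{Remarks.}
\begin{enumerate}
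\item By Lemma \ref{triangle}, the unreduced pairing $\sharp\Pic(P,Q)$ has determinant $\pm\prod_{P\in\X(n)}\sharp\Aut(P)$. For $\X=\dqp$ this is divisible by $\sharp\Aut(D_n)=n!$. The reduced and unreduced pairings coincide on admissible families without nontrivial automorphisms.
\item Let $G$ be a set graded by the positive integers, finite in each degree. We may colour the vertices by elements of $G$, take the sum of the degrees of the colours as the degree, and require isomorphisms and pictures to preserve colours. All the preceding statements and proofs remain valid.
\end{enumerate}

\section{Ordinal sums and special double quasi-posets}\label{s4}

An admissible family stable under $\iota$ is closed under $\nearrow$. We now assume only closure under one ordinal sum. For a graded set $G$ as above, let $\W(G)$ be the smallest family of coloured double posets that contains $1$ and the singletons $\bullet_g$, $g\in G$, and is closed under $m$ and $\nearrow$. It is admissible and stable under $\iota$, and the two coproducts agree on it. Its span is the free $2$-associative bialgebra of \cite{LR}, in the realization of \cite{F13}. The next proof combines the methods of these two papers.

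\begin{theo}\label{sums}
Let $\X$ be admissible and closed under an ordinal sum $\circ$. Let $G$ be the set of elements of $\X$ that are indecomposable for both $m$ and $\circ$. Then there are isomorphisms of Hopf algebras over $\Z$
\[
(\h_\X,m,\Delta)\cong(\h_{\W(G)},m,\Delta)\cong(\h_\X,m,\Delta_<).
\]
Each of them has a perfect symmetric Hopf pairing.
\end{theo}

\begin{proof}
By Lemma \ref{cuts}, an element of $\X$ outside $G\cup\{1\}$ has a nontrivial factorization into indecomposables for exactly one of the two products, and this factorization is unique. So $\X$ is freely generated by $G$ under two associative products with a common unit. For the same reason $\W(G)$ is freely generated by the $\bullet_g$. In particular $\h_\X$ and $\h_{\W(G)}$ have the same ranks.

The $\delta$-open sets of $P\circ Q$ are the $\delta$-open sets of $Q$ and the sets $O\cup V(Q)$ with $O$ $\delta$-open in $P$. Hence
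\begin{equation}\label{inf}
\delta(x\circ y)=(x\otimes1)\circ\delta(y)+\delta(x)\circ(1\otimes y)-x\otimes y .
\end{equation}
By \cite[Proposition 2.5]{LR}, this relation implies that
\[
e(x)=\sum_{k\geq0}(-1)^k\circ^{(k)}\td^{(k)}(x)
\]
is primitive for all $x\in\h_\X^+$, where $\circ^{(k)}$ and $\td^{(k)}$ are the $k$-fold iterates. This formula has integer coefficients, and $e(x)-x$ is a combination of $\circ$-products of elements of lower degree.

Let $\Phi:\h_{\W(G)}\to\h_\X$ be the map that preserves $m$, carries $\nearrow$ to $\circ$, and sends $\bullet_g$ to $e(g)$. The identity $\delta\Phi(x)=(\Phi\otimes\Phi)\Delta(x)$ holds for $x=\bullet_g$. It passes to $m$-products by multiplicativity, and to $\nearrow$-products by \eqref{inf}. So $\Phi$ is a Hopf algebra morphism.

If $\Phi$ is onto in degrees less than $n$, its image contains all nontrivial products of degree $n$. It then contains each $g\in G$ of degree $n$, since it contains $e(g)$. Thus $\Phi$ is onto, and it is bijective because the ranks agree. The last assertion follows from the coloured form of Theorem \ref{main}.
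\end{proof}

Recall that $P$ is \emph{special} if $\leq_2$ is a total preorder. The family $\sqp$ of special double quasi-posets is admissible and closed under the ordinal sum of type $(+,+)$.

\begin{cor}
Over any commutative ring, and for both coproducts, $\h_\sqp$ has a perfect symmetric Hopf pairing.
\end{cor}

\textbf{Remark.} The picture pairing of \cite{FMP} is degenerate on $\h_\sqp$, even over $\Q$. Consider the four elements on $\{1,2\}$ with $1<_22$. The one with trivial $\leq_1$, minus the sum of the other three, is orthogonal to $\sqp(2)$.

\section{Free and cofree Hopf algebras}\label{s5}

In this section $R$ is a principal ideal domain and $H$ is a free Hopf algebra over $R$. As in \cite{F12}, we build isomorphisms one degree at a time.

Put $\Dec_n=(H^+H^+)_n$ and $\Ind_n=H_n/\Dec_n$. The module $\Ind_n$ is free, and we write $g_n$ for its rank. Any lifts of bases of the modules $\Ind_n$ generate $H$ freely. Let $H_{\langle n\rangle}$ be the Hopf subalgebra generated by $H_1,\dots,H_n$, and put
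\[
Z_n=\{\omega\in(H^+\otimes H^+)_n\mid(\tD\otimes\mathrm{Id})\omega=(\mathrm{Id}\otimes\tD)\omega\},
\qquad K_n=Z_n/\tD(\Dec_n).
\]
The module $Z_n$ is a direct summand of $(H^+\otimes H^+)_n$. The modules $\Dec_n$, $Z_n$ and $K_n$ depend only on $H_{\langle n-1\rangle}$. We call $H$ \emph{cofree up to degree $n$} if $H_0\oplus\dots\oplus H_n$ is isomorphic to the corresponding truncation of a tensor coalgebra.

\begin{lemma}\label{cofree}
Let $H$ be cofree up to degree $n-1$. Then $Z_n$ has rank $h_n-g_n$. Moreover, $H$ is cofree up to degree $n$ if and only if $\tD(H_n)=Z_n$, and in that case $\Prim_n$ has rank $g_n$. For $R=\Z$, this holds as soon as the primitive elements of $H_n\otimes\F_\ell$ have dimension $g_n$ for every prime $\ell$.
\end{lemma}

\begin{proof}
Identify $H$ with a tensor coalgebra $T^c(U)$ in degrees less than $n$. Comparing Hilbert series shows that $U_k$ has rank $g_k$ for $k<n$. In a tensor algebra $T$, the kernel of the product on $T^+\otimes T^+$ is spanned by the elements $ab\otimes c-a\otimes bc$ with $a,b,c\in T^+$. Dually, deconcatenation maps the degree $n$ part of $\bigoplus_{k\geq2}U^{\otimes k}$ isomorphically onto $Z_n$. This gives the rank of $Z_n$ and the necessity of the condition.

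Conversely, a section of $\tD:H_n\to Z_n$ extends the identification to degree $n$, with $U_n=\Prim_n$. The last hypothesis says that $\tD:H_n\to Z_n$ is onto modulo every prime.
\end{proof}

\begin{lemma}\label{complete}
Let $H$ be generated in degrees less than $n$ and cofree up to degree $n-1$. If $K_n$ can be generated by $g$ elements, there is a free and cofree Hopf algebra $H'$ with $H'_{\langle n-1\rangle}=H$ and with $g$ generators of degree $n$.
\end{lemma}

\begin{proof}
Choose $\omega_1,\dots,\omega_g\in Z_n$ generating $K_n$, and freely adjoin elements $v_i$ of degree $n$ with $\tD(v_i)=\omega_i$. The coproduct is coassociative because $\omega_i\in Z_n$. By Lemma \ref{cofree} the result is cofree up to degree $n$. Repeat this in degrees $n+1,n+2,\dots$, with any finite generating sets.
\end{proof}

From now on $H$ is free and cofree. Then $\tD$ induces an exact sequence
\[
\Prim_n\xrightarrow{\ \pi_n\ }\Ind_n\xrightarrow{\ \sigma_n\ }K_n\longrightarrow0,
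\]
where $\pi_n$ is the natural map. Its first two terms are free of rank $g_n$.

\begin{defi}
The \emph{content} $d_n$ of $H$ in degree $n$ is the greatest common divisor of the entries of a matrix of $\pi_n$. It is $0$ if $\pi_n=0$.
\end{defi}

The Smith normal form of $\pi_n$ gives $K_n\cong\bigoplus_{i=1}^{g_n}R/e_i$ with $d_n=e_1\mid e_2\mid\cdots$. Here units and zeros are allowed. In particular $\Lambda^{g_n}K_n\cong R/d_n$. The following lemma is known \cite{DG,Guy}, and we include its short proof.

\begin{lemma}\label{nielsen}
Let $K=\bigoplus_{i=1}^gR/e_i$, with $g\geq1$, $e_1\mid\dots\mid e_g$ and standard generators $\varepsilon_i$. Every generating $g$-tuple $(k_1,\dots,k_g)$ of $K$ is equivalent under $GL_g(R)$ to $(u\varepsilon_1,\varepsilon_2,\dots,\varepsilon_g)$ for some $u\in(R/e_1)^\times$.
\end{lemma}

\begin{proof}
The case $g=1$ is clear. For $g\geq2$, the action of $GL_g(R)$ brings the last coordinates of the $k_i$ to $(0,\dots,0,a)$, with $a$ invertible modulo $e_g$. The moves $(0,a)\to(1,a)\to(1,0)\to(0,1)$ let us assume that $a=1$. Now $k_1,\dots,k_{g-1}$ lie in $K'=\bigoplus_{i<g}R/e_i$, and they generate it because $e_gk_g=0$. Subtracting a combination of them, we get $k_g=\varepsilon_g$. We conclude by induction.
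\end{proof}

Let $H'$ be a second free and cofree Hopf algebra, with the same number $g=g_n$ of generators of degree $n$. Let $\phi:H_{\langle n-1\rangle}\to H'_{\langle n-1\rangle}$ be a Hopf algebra isomorphism. It identifies $K_n$ with $K'_n$. The maps $\Lambda^g\sigma_n$ and $\Lambda^g\sigma'_n$ send generators of $\Lambda^g\Ind_n$ and $\Lambda^g\Ind'_n$ to two generators of $\Lambda^gK_n\cong R/d_n$. Their ratio is a well-defined class
\[
o(\phi)\in(R/d_n)^\times/\operatorname{Im}(R^\times).
\]

\begin{prop}\label{obstruction}
The isomorphism $\phi$ extends to a Hopf algebra isomorphism $H_{\langle n\rangle}\to H'_{\langle n\rangle}$ if and only if $o(\phi)=1$.
\end{prop}

\begin{proof}
We may assume that $g\geq1$. An extension induces an isomorphism $\Ind_n\to\Ind'_n$ compatible with $\sigma_n$ and $\sigma_n'$, so $o(\phi)=1$.

Conversely, by Lemma \ref{nielsen}, there are bases of $\Ind_n$ and $\Ind'_n$ with images $(u\varepsilon_1,\varepsilon_2,\dots)$ and $(u'\varepsilon_1,\varepsilon_2,\dots)$ in $K_n$. If $o(\phi)=1$, we can rescale one basis vector so that $u=u'$. Lift the two bases to elements $v_i\in H_n$ and $v'_i\in H'_n$. Then
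\[
\tD(v'_i)-(\phi\otimes\phi)\tD(v_i)=\tD(z_i)\quad\text{for some }z_i\in\Dec'_n .
\]
The rule $v_i\mapsto v'_i-z_i$ extends $\phi$ to an algebra isomorphism, which commutes with the coproducts on the generators.
\end{proof}

\begin{theo}\label{rigid}
Let $H$ be free and cofree over $R$. Suppose that, for every $n$, each unit of $R/d_n$ lifts to a unit of $R$. Then every free and cofree Hopf algebra with the same Hilbert series is isomorphic to $H$. In particular $H$ is self-dual.

The hypothesis always holds if $R$ is a field or a discrete valuation ring. For $R=\Z$ it means that $d_n\in\{0,1,2,3,4,6\}$ for all $n$, up to sign.
\end{theo}

\begin{proof}
The Hilbert series determines the numbers $g_n$. All the obstruction groups are trivial, so Proposition \ref{obstruction} applies in each degree. Self-duality is the case $H'=H^*$. In a local ring, units of a quotient lift to units. Finally, $(\Z/d)^\times=\{\pm1\}$ exactly for the listed values of $d$.
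\end{proof}

\begin{cor}\label{local}
For a free and cofree Hopf algebra over $\Z$, the group $K_n$ depends only on $h_1,\dots,h_{n-1}$.
\end{cor}

\begin{proof}
By Proposition \ref{obstruction}, these numbers determine $H_{\langle n-1\rangle}\otimes\Z_{(\ell)}$, and hence $K_n\otimes\Z_{(\ell)}$, for every prime $\ell$. The group $K_n$ is finitely generated.
\end{proof}

\section{A counterexample over the integers}\label{s6}

We show that the hypothesis of Theorem \ref{rigid} cannot be removed.

Let $N$ be the Hopf algebra of noncommutative symmetric functions \cite{GKLLRT}. It is freely generated by $S_1,S_2,\dots$, with $\Delta(S_n)=\sum S_i\otimes S_{n-i}$, and it is cocommutative. We use two facts.
\begin{enumerate}
\item[(N1)] For every commutative ring $A$, we have $\Prim(N\otimes A)=\Prim(N)\otimes A$, with ranks $1,1,2,3,6$ in degrees $1,\dots,5$. This is dual to Hazewinkel's theorem \cite{Haz} that quasi-symmetric functions form a polynomial ring over $\Z$, with one generator for each Lyndon composition.
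\item[(N2)] The coefficients of $S_n$ in the primitive elements of $N_n$ form the ideal $n\Z$. Indeed, the noncommutative power sum $\Psi_n$ has coefficient $n$, and in the commutative quotient every primitive element of degree $n$ is an integer multiple of the power sum.
\end{enumerate}

Put $x=S_1$ and $y=S_2$. The elements
\[
q=2y-x^2,\qquad c=[x,y],\qquad r=3S_3-3xy+x^3
\]
are primitive, and $[x,q]=2c$. Let $E$ be the algebra freely generated by $S_1,\dots,S_4$, an element $z$ of degree $3$, and elements $a,b,v$ of degree $4$. We keep the coproduct of the $S_i$ and set
\[
\tD(z)=x\otimes q,\qquad\tD(a)=x\otimes r,\qquad\tD(b)=x\otimes c,\qquad\tD(v)=x\otimes z+y\otimes q.
\]
This coproduct is coassociative; for $v$, both iterates give $x\otimes x\otimes q$. The numbers of generators in degrees $1,\dots,4$ are $1,1,2,4$, and the ranks of $E$ in degrees $1,\dots,5$ are $1,2,5,13,26$.

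\begin{lemma}\label{compute}
Let $A=\Z/M$ with $M\geq2$, and write $A[k]$ for the $k$-torsion of $A$. In degrees $1,\dots,5$, the primitive elements of $E\otimes A$ form modules isomorphic to
\[
A,\qquad A,\qquad A^2,\qquad A^4,\qquad A^6\oplus A[3]\oplus A[5].
\]
\end{lemma}

\begin{proof}
Degrees $1$ and $2$ follow from (N1). In degrees at most $5$, a monomial contains at most one of the letters $z,a,b,v$, and we sort the terms of a coproduct according to that letter. Let $f$ be primitive and let $f_0$ be its part involving only the $S_i$. The tensor $\tD(f_0)$ is symmetric. We shall use repeatedly that a symmetric tensor vanishes in bidegree $(i,j)$ if it vanishes in bidegree $(j,i)$.

\emph{Degree $3$.} If $f=f_0+\gamma z$, then $\gamma\,x\otimes q$ is symmetric. So $\gamma=0$, and (N1) gives $A^2$.

\emph{Degree $4$.} Write $f=f_0+\gamma xz+\gamma'zx+\alpha a+\beta b+\mu v$. The terms of $\tD(f)$ containing $z$ are
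\[
(\gamma+\gamma')(x\otimes z+z\otimes x)+\mu\,x\otimes z,
\]
so $\gamma'=-\gamma$ and $\mu=0$. What remains is
\[
\tD(f_0)+x\otimes\bigl(\alpha r+(\beta+2\gamma)c\bigr).
\]
By symmetry, both summands vanish. The coefficients of $x^3$ and $yx$ give $\alpha=0$ and $\beta=-2\gamma$. The solutions form $\Prim(N\otimes A)_4\oplus A([x,z]-2b)\cong A^4$.

\emph{Degree $5$.} Write $f=f_0+f_1+f_2$, where $f_1$ is the part containing $z$ and $f_2$ is the part containing $a$, $b$ or $v$. Here $f_0$ is a decomposable element of $N\otimes A$. The terms of $\tD(f)$ containing $a$, $b$ or $v$ force
\[
f_2=[x,\alpha a+\beta b+\mu v].
\]
The terms containing $z$ are $\mu\,x\otimes[x,z]+\tD_0(f_1)$, where $\tD_0$ is the reduced coproduct computed as if $z$ were primitive. Since $\tD_0(f_1)$ is symmetric, we get $\mu=0$ and $\tD_0(f_1)=0$. For
\[
f_1=\gamma x^2z+\gamma'xzx+\gamma''zx^2+\eta yz+\eta'zy,
\]
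the last equation amounts to
\[
\gamma+\gamma'+\gamma''=\eta+\eta'=2\gamma+\gamma'+\eta=\gamma'+2\gamma''+\eta'=0 .
\]
Hence $f_1=\gamma[x,[x,z]]+\eta([y,z]-[x,z]x)$. The rest of $\tD(f)$ is now
\[
\tD(f_0)-\eta\,c\otimes q+x\otimes\Bigl([x,\alpha r+(\beta+2\gamma)c]+\eta([y,q]-[x,q]x)\Bigr).
\]
The last two summands have bidegrees $(3,2)$ and $(1,4)$, so by symmetry all three vanish. This gives $\eta=0$ and $\alpha[x,r]+(\beta+2\gamma)[x,c]=0$. As $[x,r]=3[x,S_3]-3xc$, the latter equation is equivalent to $3\alpha=0$ and $\beta=-2\gamma$.

The parameters $\gamma$ and $\alpha$ thus contribute $A\oplus A[3]$. The element $f_0$ is any primitive element of $N_5\otimes A$ in which $S_5$ has coefficient zero. By (N1) and (N2), these contribute $A^5\oplus A[5]$.
\end{proof}

\begin{theo}\label{counter}
There is a free and cofree Hopf algebra over $\Z$ whose Hilbert series begins with
\[
1+t+2t^2+5t^3+13t^4+33t^5 .
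\]
No such Hopf algebra is self-dual, although each becomes self-dual over every field and over every $\Z_{(\ell)}$.
\end{theo}

\begin{proof}
By Lemmas \ref{cofree} and \ref{compute}, $E$ is cofree up to degree $4$, and $\tD:E_5\to Z_5$ is a map between free modules of rank $26$. By the Smith normal form, its kernel and its cokernel modulo $M$ are isomorphic groups. Lemma \ref{compute}, for all $M$, therefore gives
\[
K_5\cong\Z^6\oplus\Z/15 .
\]
This group has $7$ generators. Lemma \ref{complete} provides a free and cofree Hopf algebra with $h_5=26+7=33$.

Let $H$ be any free and cofree Hopf algebra with these ranks. It has $g_5=7$, and it has the same group $K_5$ by Corollary \ref{local}. So the Smith normal form of $\pi_5$ is $\operatorname{diag}(15,0,\dots,0)$. In other words,
\[
\pi_5(p)=15\,\lambda(p)\,\bar s,
\]
where $\lambda:\Prim_5\to\Z$ is onto and $s\in H_5$ represents a basis vector $\bar s$ of $\Ind_5$.

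Suppose that $\langle-,-\rangle$ is a perfect Hopf pairing on $H$. On either side, $\Prim_5$ is the orthogonal of $\Dec_5$, and so it is paired perfectly with $\Ind_5$. For $p,p'\in\Prim_5$ we get
\[
\langle p,p'\rangle=15\,\lambda(p')\langle p,s\rangle=15\,\lambda(p)\langle s,p'\rangle .
\]
Taking $\lambda(p')=1$, we see that the form $\langle-,s\rangle$ on $\Prim_5$ is a multiple of $\lambda$. This form is onto, so it equals $\pm\lambda$. Thus
\begin{equation}\label{norm}
\langle p,p\rangle=\pm15\,\lambda(p)^2\qquad\text{for all }p\in\Prim_5 .
\end{equation}

Let $x$ generate $H_1$, and put $\epsilon=\langle x,x\rangle=\pm1$. Then $\langle x^5,x^5\rangle=120\epsilon$. The tensor $\tD(x^5)$ lies in $5Z_5$. By cofreeness there is $u\in H_5$ such that $p=x^5+5u$ is primitive. From $\langle x^5,p\rangle=0$ we get $\langle x^5,u\rangle=-24\epsilon$. From $\langle p,x^5\rangle=0$ we then get
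\[
\langle p,p\rangle=5\langle p,u\rangle=-120\epsilon+25\langle u,u\rangle .
\]
Comparing with \eqref{norm} gives $3\lambda(p)^2\equiv\pm1\pmod5$, which is impossible. The final assertion follows from Theorem \ref{rigid}.
\end{proof}

\textbf{Remark.} Here $H$ and $H^*$ are free and cofree, have the same Hilbert series, and are not isomorphic. So both theorems of \cite{F12} quoted in the introduction fail over $\Z$.

\section{Arbitrary admissible families}\label{s7}

Since $\h_\X$ is free, it can be self-dual only if it is cofree. We now study the converse. Note that $g_n$ is the number of indecomposable elements of $\X(n)$. Let $\nu_n$ be the number of elements of $\X(n)$ up to cyclic permutation of their indecomposable factors.

For an ordinal sum $\circ$, the \emph{$\circ$-forests} form the smallest family that contains $1$ and is closed under $m$ and under $P\mapsto\bullet\circ P$. This family is admissible. It spans the noncommutative Connes--Kreimer Hopf algebra of plane forests, which is cofree over $\Q$ \cite{F02,F13}.

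\begin{theo}\label{iff}
Let $\X$ be admissible, and equip $\h_\X$ with either coproduct. Then $\h_\X\otimes R$ is self-dual if and only if it is cofree, in each of the following cases.
\begin{enumerate}
\item $R$ is a field or a discrete valuation ring.
\item $R=\Z$, and each $n\geq1$ satisfies at least one of these conditions:
\begin{enumerate}
\item[(a)] $\X(n)$ has an indecomposable element for which $\leq_1$ is an equivalence relation;
\item[(b)] $2g_n>\nu_n$;
\item[(c)] $n\in\{2,3,4,6\}$, and $\X(n)$ contains $\bullet\circ\dots\circ\bullet$ for some ordinal sum.
\end{enumerate}
\item $R=\Z$, and the equivalence classes of $\leq_1$ in elements of $\X$ have unbounded size.
\item $R=\Z$, and $\X$ contains all $\circ$-forests for some ordinal sum.
\end{enumerate}
In these cases, if $\h_\X\otimes R$ is cofree, it is the only free and cofree Hopf algebra over $R$ with its Hilbert series.
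\end{theo}

\begin{proof}
Assume cofreeness. Case (1) is Theorem \ref{rigid}. For the other cases we show that $d_n\in\{1,2,3,4,6\}$ for all $n$, and we apply the same theorem.

\emph{Condition} (a). Let $P$ be such an element. Its $\delta$-open sets form a Boolean algebra $\mathcal B$: they are the unions of classes for $\Delta$, and all subsets for $\Delta_<$. Fix a vertex $i$. For $I\in\mathcal B$ containing $i$, define $\kappa_I$ recursively by
\[
P_{|I}=\sum_{J\in\mathcal B,\ i\in J\subseteq I}\kappa_J\,P_{|I\setminus J}.
\]
Suppose that $\kappa_J$ is primitive for all $J\subsetneq I$, and apply $\delta$. We obtain
\[
\delta(P_{|I})=\td(\kappa_I)+\sum_{L\in\mathcal B,\ i\in L\subseteq I}\bigl(P_{|L}\otimes P_{|I\setminus L}+P_{|I\setminus L}\otimes P_{|L}\bigr).
\]
The sum equals $\delta(P_{|I})$, so $\kappa_I$ is primitive. As $\kappa_{V(P)}\equiv P$ modulo decomposables, $d_n=1$.

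\emph{Condition} (b). Suppose that a prime $\ell$ divides $d_n$. Since $\Prim_n$ is a direct summand of rank $g_n$, its reduction modulo $\ell$ is a $g_n$-dimensional space of decomposable primitive elements. Filter $\h_\X\otimes\F_\ell$ by the number of indecomposable factors. The associated graded Hopf algebra is the tensor algebra with primitive generators, and the lowest term of a primitive element is primitive in it.

The primitive elements of this tensor algebra form the free restricted Lie algebra \cite[Section 6]{MM}. It has a basis consisting of the $\ell^j$-th powers, $j\geq0$, of the bracketed Lyndon words; see \cite{Reu}. There is at most one such element for each cyclic class of words. In degree $n$, at most $\nu_n-g_n$ of them have length at least $2$. Hence $g_n\leq\nu_n-g_n$, contrary to (b), and so $d_n=1$.

\emph{Condition} (c). For $k\leq n$, send $S_k$ to the chain $\bullet\circ\dots\circ\bullet$ of size $k$. This defines a Hopf algebra morphism $N_{\langle n\rangle}\to\h_\X$. The image of $\Psi_n$ is primitive, and it is congruent to $n$ times a chain modulo decomposables. So $d_n$ divides $n$. This completes case (2).

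In case (3), restricting to $n$ equivalent vertices gives condition (a).

In case (4), condition (a) holds for $n=1$ and condition (c) for $n=2,3,4,6$. For the other $n$, we apply the argument for (b) to the family of $\circ$-forests. That argument only needs $\Prim_n$ to have rank $g_n$, which follows from cofreeness over $\Q$. If (b) holds for forests, it yields for each prime $\ell$ a primitive combination of forests that is not decomposable modulo $\ell$. This element lies in $\h_\X$, so $d_n=1$.

It remains to check (b) for forests. Their Hilbert series is the Catalan series $C(t)=\sum C_nt^n$, and $\log C(t)=\sum_{d\geq1}\frac1{2d}\binom{2d}{d}t^d$. With $\varphi$ denoting Euler's function, we therefore have
\[
2g_n=2C_{n-1}=\frac1{2n-1}\binom{2n}{n},\qquad
\nu_n=\frac1{2n}\sum_{d\mid n}\varphi(n/d)\binom{2d}{d}.
\]
Putting $k=\lfloor n/2\rfloor$, we deduce that
\[
2n(2g_n-\nu_n)=2C_{n-1}-\sum_{d\mid n,\ d<n}\varphi(n/d)\binom{2d}{d}\ \geq\ 2C_{n-1}-(n-1)\binom{2k}{k}.
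\]
The right-hand side is $28-24$ for $n=5$, and $858-490$ for $n=8$. When $n\geq5$ increases by $2$, its first term is multiplied by more than $9$ and its second by at most $6$. It is thus positive for $n=5$ and for all $n\geq7$.
\end{proof}

\textbf{Remark.} We do not claim that the pairings given by Theorem \ref{iff} are symmetric. We also leave open whether every admissible family that is cofree over $\Z$ is self-dual over $\Z$. By Theorem \ref{counter}, a proof would have to use more than freeness and cofreeness.

\begin{thebibliography}{99}

\bibitem{DG} P.~Diaconis and R.~Graham, \emph{The graph of generating sets of an abelian group}, Colloq. Math. \textbf{80} (1999), 31--38.

\bibitem{F02} L.~Foissy, \emph{Les alg\`ebres de Hopf des arbres enracin\'es d\'ecor\'es, I}, Bull. Sci. Math. \textbf{126} (2002), 193--239.

\bibitem{F12} L.~Foissy, \emph{Free and cofree Hopf algebras}, J. Pure Appl. Algebra \textbf{216} (2012), 480--494; arXiv:1010.5402.

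\bibitem{F13} L.~Foissy, \emph{Algebraic structures on double and plane posets}, J. Algebraic Combin. \textbf{37} (2013), 39--66; arXiv:1101.5231.

\bibitem{FMP} L.~Foissy, C.~Malvenuto and F.~Patras, \emph{A theory of pictures for quasi-posets}, arXiv:1612.00303.

\bibitem{GKLLRT} I.~M. Gelfand, D.~Krob, A.~Lascoux, B.~Leclerc, V.~S. Retakh and J.-Y. Thibon, \emph{Noncommutative symmetric functions}, Adv. Math. \textbf{112} (1995), 218--348.

\bibitem{Gri} D.~Grinberg, \emph{Errata and addenda to ``A self-dual Hopf algebra on double partially ordered sets''}, online note, February 2025.

\bibitem{Guy} L.~Guyot, \emph{Finitely generated modules over quasi-Euclidean rings}, arXiv:1604.07813.

\bibitem{Haz} M.~Hazewinkel, \emph{The algebra of quasi-symmetric functions is free over the integers}, Adv. Math. \textbf{164} (2001), 283--300.

\bibitem{LR} J.-L. Loday and M.~Ronco, \emph{On the structure of cofree Hopf algebras}, J. Reine Angew. Math. \textbf{592} (2006), 123--155; arXiv:math/0405330.

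\bibitem{MR} C.~Malvenuto and C.~Reutenauer, \emph{A self paired Hopf algebra on double posets and a Littlewood--Richardson rule}, J. Combin. Theory Ser. A \textbf{118} (2011), 1322--1333.

\bibitem{MM} J.~W. Milnor and J.~C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem{Reu} C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem{Zel} A.~V. Zelevinsky, \emph{A generalization of the Littlewood--Richardson rule and the Robinson--Schensted--Knuth correspondence}, J. Algebra \textbf{69} (1981), 82--94.

\end{thebibliography}

\end{document}
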